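\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title{Smallest definite fillings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson's theorem gives a lower bound $\lambda$ for the second Betti number of a smooth negative-definite filling of a lens space. We prove a converse. For the orientation with the shorter canonical plumbing, there is always a negative-definite filling with $b_2\leq CM^2(\lambda+1)$, where $M$ is the largest weight of the plumbing and $C$ is an absolute constant. For either orientation, we obtain a similar estimate for the smallest closed definite 4-manifold that the lens space separates. This is an approximate version, valid in every corank, of Lisca's theorem on rational homology balls. We also show that computing the size of the smallest filling exactly is NP-hard, and that a single closed non-orientable 4-manifold contains every lens space as a separating submanifold.
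\end{abstract}
\maketitle

\section{Introduction}

A natural way to measure a 3-manifold is by the size of the smooth definite 4-manifolds that it bounds. For lens spaces, lower bounds come chiefly from Donaldson's diagonalization theorem \cite{Don}, whereas upper bounds have come from individual constructions. This article addresses the following question:
\[
\text{How close is Donaldson's obstruction to the size of the smallest definite filling?}
\]

Write $p/q=[a_1,\dots,a_t]^-$ as a negative continued fraction with all $a_i\geq2$. The lens space $L(p,q)$ bounds the canonical negative-definite plumbing $X(p,q)$ of spheres with Euler numbers $-a_1,\dots,-a_t$. We record it as a linear graph with positive weights $a_1,\dots,a_t$. For a sum $L=\#_{i=1}^rL(p_i,q_i)$, let $\Gamma$ be the disjoint union of these graphs. Let $\Gamma^*$ be the \emph{dual} graph, associated in the same way to $-L=\#_iL(p_i,p_i-q_i)$. We write $n$ and $n^*$ for the numbers of vertices of $\Gamma$ and $\Gamma^*$, and define
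\begin{align*}
\beta(L)&=\min\{b_2(X) : X\text{ is a smooth negative-definite filling of }L\},\\
\lambda(L)&=\min\{k : \text{the lattice of }\Gamma^*\text{ embeds in }\Z^{n^*+k}\}.
\end{align*}
Gluing a filling to the dual plumbing and applying Donaldson's theorem gives
\[
\lambda(L)\leq\beta(L)\leq n.
\]

The two ends of this range are understood. Lisca \cite{Lis1,Lis2} classified the $L$ with $\beta(L)=0$. For a lens space, his work shows that this happens exactly when $\lambda(L)=\lambda(-L)=0$. Aceto, McCoy and Park \cite{AMP} classified the $L$ with $\beta(L)=n$, and Fung and Park \cite{FP} treated the condition $\beta(L)\geq n-1$. In between, much less is known. Greene \cite{Gre} determined which lens spaces bound knot traces. Ballinger \cite{Bal} and Jo, Park and Park \cite{JPP} studied other fillings with $b_2=1$, and Carfora \cite{Car} analysed embeddings of corank one for two of Lisca's families. To our knowledge, no upper bound for $\beta$ in terms of $\lambda$ was known even for $\lambda=1$. Our main result gives one for all values of $\lambda$.

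\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $L$ be a connected sum of $r$ lens spaces, and suppose that every weight of $\Gamma$ is at most $M$. If $n\leq n^*$, then
\[
\lambda(L)\ \leq\ \beta(L)\ \leq\ CM^2\,(\lambda(L)+r).
\]
If $n>n^*$, the same holds with $CM(n-n^*)$ added to the right-hand side.
\end{thm}

The condition $n\leq n^*$ holds for at least one of $L$ and $-L$. It holds for $L$ whenever the average weight of $\Gamma$ is at least three. The length of the plumbing does not enter the first estimate. Thus, for lens spaces with bounded weights and $n\leq n^*$, the lattice determines the size of the smallest filling up to a constant factor, wherever that size lies between $0$ and $n$. The proof is constructive: it turns an arbitrary lattice embedding into a smooth filling.

\begin{rem}
The equality $\beta=\lambda$ is false in general. For instance, $\lambda(L(9,8))=0$, but $L(9,8)$ bounds no rational homology ball.
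\end{rem}

\begin{rem}\label{rem:spheres}
One should not expect to remove the term involving $n-n^*$. The lens space $L(p,p-1)$ has $M=2$, and it has $\lambda\leq 3$ because $p$ is a sum of four squares. A negative-definite filling with $b_2=k$ yields a sphere of self-intersection $p$ in a closed definite 4-manifold with $b_2=k+1$. Without that term we would therefore obtain spheres of arbitrarily large square in definite manifolds of bounded $b_2$. For comparison, Ballinger \cite{Bal} conjectures that the largest square of a sphere in $\#_4\CP$ is $20$.
\end{rem}

\subsection{Embeddings in 4-manifolds}
Let $\varepsilon(L)$ be the smallest second Betti number of a closed definite 4-manifold that contains $L$ as a separating submanifold. It is unbounded on lens spaces \cite{AP,AMP}. For this invariant no condition on $n$ and $n^*$ is needed.

\begin{thm}\label{thm:embedding}
There is an absolute constant $C$ such that, if $L$ is a connected sum of $r$ lens spaces and all weights of $\Gamma$ and $\Gamma^*$ are at most $M$, then
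\[
\lambda(L)+\lambda(-L)\ \leq\ \varepsilon(L)\ \leq\ CM^2\,(\lambda(L)+\lambda(-L)+r).
\]
\end{thm}

Consider a family of lens spaces whose ordinary continued fractions have bounded partial quotients. By Theorem~\ref{thm:embedding}, its members separate definite 4-manifolds of bounded $b_2$ if and only if their two lattices embed with bounded corank. The example in Remark~\ref{rem:spheres} indicates that some dependence on $M$ is needed.

In \cite[Question 1]{AMP} it is asked whether one closed oriented 4-manifold contains every lens space as a separating submanifold. Golla and Kegel \cite{GK} showed that $\#_2(\CP\#\CPb)$ does not. We do not settle this question. However, it is known that the word ``separating'' is essential, since every lens space embeds in the connected sum of $S^1\times S^3$ with an $S^2$-bundle over $S^2$ \cite{Lar}. We show that the word ``oriented'' is essential too.

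\begin{thm}\label{thm:universal}
There is a closed non-orientable smooth 4-manifold in which every lens space smoothly embeds as a separating submanifold.
\end{thm}

\subsection{Exact values}
One might hope to replace Theorem~\ref{thm:main} with an exact description of $\beta$, in the style of the lists in \cite{Lis1,AMP}. Unless $\mathrm P=\mathrm{NP}$, no such description can be evaluated in polynomial time.

\begin{thm}\label{thm:hard}
Given $p$, $q$ and $k$, it is NP-hard to decide whether $\beta(L(p,q))\leq k$, and likewise whether $\lambda(L(p,q))\leq k$. This remains so if $n\leq n^*$ and all weights are at most $10$.
\end{thm}

\subsection{Proof outline for Theorem~\ref{thm:main}}
Given an embedding of $\Gamma^*$ in $\Z^{n^*+k}$, we look for a closed positive-definite 4-manifold, with $b_2$ not much larger than $n^*$, that contains spheres plumbed according to $\Gamma^*$. The complement of these spheres, with its orientation reversed, is the required filling. Ballinger \cite{Bal} uses the same strategy for specific families.

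Following Lisca \cite{Lis1}, we count how many vertices use each coordinate. In positive corank we do not attempt his inductive classification. We show instead that coordinates of a certain simple shape force the orthogonal complement to be large. A counting argument then shows that almost every coordinate is used by exactly three vertices, in the pattern familiar from the embedding of a chain together with its dual.

Each such coordinate is represented by three lines in a copy of $\CP$. The unwanted intersections between these lines come in pairs of opposite sign, and we remove each pair by adding a summand $S^1\times S^3$. This does not change the intersection form, and the pattern ensures that it adds no genus to the spheres. What remains is a small collection of chains and cycles, which we realize by hand.

\subsection*{Structure of the article}
Section~\ref{sec:topology} contains the 4-dimensional construction and deduces Theorem~\ref{thm:main} from a statement about lattices, Theorem~\ref{thm:technical}. That statement is proved in Section~\ref{sec:lattice}. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}, and Theorems~\ref{thm:embedding} and~\ref{thm:universal} in Section~\ref{sec:embeddings}.

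\subsection*{Notation and conventions}
Manifolds are smooth and compact. They are oriented, except in the proof of Theorem~\ref{thm:universal}. The lattice $\Z^N$ carries the standard positive-definite form. We write $w(v)$ for the weight of a vertex $v$. An \emph{embedding} of a weighted graph in $\Z^N$ assigns to each vertex a vector, denoted by the same letter, so that $v\cdot v=w(v)$, adjacent vertices have product $-1$, and other pairs are orthogonal. The $j$th coordinate of $v$ is $v(j)$. All constants implied by $O(\cdot)$ are absolute.

\section{Topology and the proof of Theorem~\ref{thm:main}}\label{sec:topology}

\subsection{The dual plumbing}
Encode a chain with weights $c_1,\dots,c_t\geq2$ by the word
\[
\mathsf P^{c_1-2}\,\mathsf E\,\mathsf P^{c_2-2}\,\mathsf E\cdots\mathsf E\,\mathsf P^{c_t-2}.
\]
Riemenschneider's point rule \cite{Rie} says that the word of the dual chain is obtained by exchanging the letters $\mathsf P$ and $\mathsf E$. Counting letters gives
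\begin{equation}\label{eq:dual}
n^*=r+\sum_{v\in\Gamma}(w(v)-2),\qquad \sum_{v\in\Gamma^*}w(v)=2n^*+n-r.
\end{equation}
A run of $t$ vertices of weight two in $\Gamma^*$ gives a vertex of weight at least $t+1$ in $\Gamma$. This proves the following.

\begin{lem}\label{lem:runs}
If all weights of $\Gamma$ are at most $M$, then any $M$ consecutive vertices in a component of $\Gamma^*$ include one of weight at least three.\qed
\end{lem}

\subsection{Cancellation systems}
Fix an embedding of $\Gamma^*$ in $\Z^N$. A \emph{triple} is a coordinate $j$ at which exactly three vertices are nonzero, with values $\pm1$, together with a choice of two adjacent vertices $u,u'$ among these three satisfying $u(j)u'(j)=-1$. We call $uu'$ the \emph{edge} of the triple and the third vertex $v$ its \emph{apex}. The triple has two \emph{crossings}. One involves the pair $\{u,v\}$ and has sign $u(j)v(j)$. The other involves $\{u',v\}$ and has sign $u'(j)v(j)$.

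\begin{defn}\label{def:system}
Let $J$ be a set of triples with distinct coordinates and distinct edges, and suppose that some of their crossings are matched in pairs. For each vertex $v$, form a graph $G_v$. Its nodes are the triples in $J$ that contain $v$, and it has one edge for each matched pair of crossings involving $v$. We call $J$ a \emph{cancellation system} if:
\begin{enumerate}[label=(\roman*),font=\upshape]
\item matched crossings involve the same two vertices and have opposite signs;
\item\label{it:forest} for every $v$, each component of $G_v$ has a node whose apex is not $v$.
\end{enumerate}
\end{defn}

The following result is proved in Section~\ref{sec:lattice}.

\begin{thm}\label{thm:technical}
Suppose that all weights of $\Gamma$ are at most $M$ and that $\Gamma^*$ is embedded in $\Z^{n^*+k}$. Put
\[
K=M(k+r)+\max\{n-n^*,0\}.
\]
Then:
\begin{enumerate}[label=(\alph*),font=\upshape]
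\item\label{it:excess} $n^*-n\leq O(M(k+r))$;
\item\label{it:system} there is a cancellation system $J$ with $|J|\geq n^*-O(MK)$.
\end{enumerate}
\end{thm}

\subsection{Configurations of spheres}
We first realize chains and cycles without attempting to be efficient. Let $H$ be a graph without loops, possibly with double edges, in which each vertex has an integer weight $b(v)$ and each edge has a sign. The \emph{matrix of $H$} has diagonal entries $b(v)$, and its $(u,v)$ entry is the sum of the signs of the edges joining $u$ and $v$.

\begin{lem}\label{lem:small}
Suppose that every vertex of $H$ has degree at most two and that the matrix of $H$ is positive semidefinite. Then a connected sum of at most $\sum_vb(v)$ copies of $\CP$ contains embedded oriented spheres $S_v$ with $S_v\cdot S_v=b(v)$, whose intersections are transverse double points corresponding bijectively to the edges of $H$, with the given signs.
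\end{lem}

\begin{proof}
We induct on the total number of vertices and edges.

Suppose first that $b(v)\geq\deg v$ for all $v$. For each edge take a copy of $\CP$ with two lines, one for each endpoint, oriented to meet with the sign of the edge. For each $v$ take $b(v)-\deg v$ more copies, each with one line belonging to $v$. In the connected sum, tube together the lines belonging to each vertex. A vertex with no lines gets a small unknotted sphere.

Suppose next that two edges have the same endpoints and opposite signs. Deleting both leaves the matrix unchanged. We realize the smaller graph and restore the two intersections by a finger move.

In the remaining case there is a vertex $v$ with $b(v)<\deg v$, and its row has a nonzero off-diagonal entry. Semidefiniteness gives $b(v)>0$, so $b(v)=1$ and $\deg v=2$.

If both edges at $v$ lead to the same vertex $u$, then they have the same sign, $\{u,v\}$ is a component, and $b(u)\geq4$. We realize this component by a suitably oriented line and a conic in $\CP$, tubing the conic to lines in $b(u)-4$ further copies. The other components are realized by induction.

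Otherwise the edges lead to distinct vertices $u,u'$, with signs $\sigma,\sigma'$. Delete $v$, lower $b(u)$ and $b(u')$ by one, and add an edge $uu'$ of sign $-\sigma\sigma'$. The new matrix is a Schur complement of the old one, so it is positive semidefinite, and we may realize the new graph. Near the double point corresponding to the new edge, choose complex coordinates that induce the orientation opposite to the given one, and in which the two sheets are the axes. Blowing up adds one copy of $\CP$, removes the double point, and raises the squares of $S_u$ and $S_{u'}$ by one. The exceptional sphere has square one and meets each of them once. The product of these two signs is $\sigma\sigma'$, so with a suitable orientation the exceptional sphere serves as $S_v$.
\end{proof}

\begin{prop}\label{prop:realize}
If an embedding of $\Gamma^*$ has a cancellation system $J$, then
\[
\beta(L)\leq n+n^*-r-2|J|.
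\]
\end{prop}

\begin{proof}
Consider a component of $G_v$ with $t$ nodes. A node has two crossings involving $v$ if its apex is $v$, and one otherwise. By Definition~\ref{def:system}\ref{it:forest}, the component has at most $2t-1$ crossings involving $v$. Since it is connected, at least $2t-2$ of them are matched. Hence
\begin{equation}\label{eq:tree}
\text{each component of $G_v$ is a tree with at most one unmatched crossing involving $v$.}
\end{equation}

\emph{The remainder.} Let $\bar v$ be obtained from $v$ by deleting the coordinates in $J$. Define a graph $H$ on the vertices of $\Gamma^*$, with weights $b(v)=\bar v\cdot\bar v$ and two kinds of edges:
\begin{itemize}
\item an edge of sign $-1$ for each edge of $\Gamma^*$ that is not the edge of a triple in $J$;
\item an edge $uv$ of sign $-\sigma$ for each unmatched crossing of sign $\sigma$ involving $\{u,v\}$.
\end{itemize}
We have $\bar u\cdot\bar v=u\cdot v-\sum_{j\in J}u(j)v(j)$, and matched crossings cancel in this sum. So the matrix of $H$ is the Gram matrix of the vectors $\bar v$, and it is positive semidefinite.

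Each component of $G_v$ contains a triple whose edge is incident to $v$. By \eqref{eq:tree}, the number of unmatched crossings involving $v$ is therefore at most the number of edges at $v$ that belong to triples in $J$. It follows that $v$ has degree at most two in $H$. Lemma~\ref{lem:small} gives spheres $S_v$ realizing $H$ in a connected sum of at most $\sum_v w(v)-3|J|$ copies of $\CP$.

\emph{Restoring the triples.} Add one more summand $\CP$ for each $j\in J$. In it place three lines in general position, one for each vertex $v$ of the triple, and give the line of $v$ the complex orientation multiplied by $v(j)$. Let $F_v$ be the disjoint union of $S_v$ and all the lines of $v$. Its total self-intersection is $w(v)$.

The surfaces $F_v$ have one double point for each edge of $\Gamma^*$. Their other double points fall into pairs. Each pair consists either of two matched crossings, or of an unmatched crossing and the point given by its edge in $H$. The two points of a pair lie on the same two surfaces $F_u,F_v$ and have opposite signs.

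\emph{Cancelling the pairs.} At each point of a pair, choose a chart $\mathbb C^2$ in which $F_u$ and $F_v$ are the oriented axes $\mathbb C\times0$ and $0\times\mathbb C$. Exactly one of the two charts preserves the ambient orientation. Remove the two open unit balls and identify their boundaries by $(z,z')\mapsto(\bar z,\bar z')$. This map reverses the boundary orientations of the 4-manifold, of $F_u$ and of $F_v$. So the 4-manifold acquires a summand $S^1\times S^3$, the two double points disappear, and $F_u$ and $F_v$ each acquire an oriented tube. The map respects the constant normal framings, so total self-intersections are unchanged.

Do this for every pair. The pattern of tubes joining the spheres of $F_v$ is the graph $G_v$, together with one more node for $S_v$ and an edge to that node for each unmatched crossing involving $v$. By \eqref{eq:tree} this graph is a forest. Hence each $F_v$ is still a disjoint union of embedded spheres. Tube these together along arcs that avoid everything else, obtaining a single sphere of square $w(v)$.

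We now have spheres plumbed according to $\Gamma^*$ in a closed positive-definite manifold $Z$, with
\[
b_2(Z)\leq\sum_vw(v)-2|J|=2n^*+n-r-2|J|
\]
by \eqref{eq:dual}. A regular neighbourhood of the spheres and of $r-1$ connecting arcs is $-\natural_iX(p_i,p_i-q_i)$, whose boundary is $L$. Since $L$ is a rational homology sphere, the complement of this neighbourhood is positive-definite with second Betti number $b_2(Z)-n^*$. Reversing its orientation gives a negative-definite filling of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:technical}\ref{it:system} with $k=\lambda(L)$. By Proposition~\ref{prop:realize},
\[
\beta(L)\leq(n-n^*)+2(n^*-|J|)\leq O(MK),
\]
and $MK=M^2(\lambda(L)+r)+M\max\{n-n^*,0\}$.
\end{proof}

\section{Linear lattices of small corank}\label{sec:lattice}

We now prove Theorem~\ref{thm:technical}, keeping its notation. Discarding unused coordinates only lowers $k$, so we assume that there are none. Order each component of $\Gamma^*$ from left to right, and write $v\pm1$ for the neighbours of $v$. The \emph{column} of a coordinate $j$ is the function $x_j(v)=v(j)$ on the vertices. Columns of different coordinates are counted separately, even if they agree as functions. A column \emph{contains} $v$ if it is nonzero at $v$.

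\subsection{Alternating columns}
Call a column \emph{alternating} if it is supported in one component and its nonzero values, read from left to right, are alternately $1$ and $-1$, starting with either. Its \emph{span} is the smallest interval containing its support.

\begin{lem}\label{lem:alternating}
Let $\mathcal A$ be a set of alternating columns such that each vertex lies in the spans of at most $h$ of them. Then $|\mathcal A|\leq2h(M+1)(k+r)$.
\end{lem}

\begin{proof}
Consider one component, with vertices $1,\dots,m$. Choose a member of $\mathcal A$ whose span has the leftmost right endpoint $l$. Discard all members whose spans meet $[l,l+M]$; there are at most $h(M+1)$ of them. Repeat with the remaining members. By Lemma~\ref{lem:runs}, we obtain columns $x_1,\dots,x_s$, ordered from left to right, such that a vertex of weight at least three lies strictly between any two consecutive spans. It suffices to show that the sum of $s$ over all components is at most $2(k+r)$.

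Let $Q$ be the Gram matrix of the component and $p=\det Q$. Let $\varphi_i$ and $\psi_i$ be the determinants of the chains strictly to the left and strictly to the right of $i$, with the empty determinant equal to one. Then
\[
(Q^{-1})_{ii'}=\varphi_i\psi_{i'}/p\qquad\text{for }i\leq i'.
\]
With $\varphi_0=0$ we have
\[
\varphi_{i+1}-\varphi_i=(w(i)-2)\varphi_i+(\varphi_i-\varphi_{i-1}).
\]
So the increments of $\varphi$ are positive and nondecreasing, and $\varphi_{i+1}-\varphi_i>\varphi_i$ when $w(i)\geq3$.

Put $\varphi(x)=\sum_ix(i)\varphi_i$ and $\psi(x)=\sum_ix(i)\psi_i$. If $x$ is alternating and its span ends at $l$, then $\varphi(x)$ is an alternating sum of increasing terms, and so
\[
0<\varphi_l-\varphi_{l-1}\leq|\varphi(x)|\leq\varphi_l.
\]
If $i$ is a vertex of weight at least three between the spans of $x_t$ and $x_{t+1}$, it follows that
\[
|\varphi(x_{t+1})|\geq\varphi_{i+1}-\varphi_i>\varphi_i\geq|\varphi(x_t)|.
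\]
By symmetry, $|\psi(x_t)|>|\psi(x_{t+1})|>0$. Hence the numbers $\rho_t=\varphi(x_t)/\psi(x_t)$ are distinct.

Let $U\subset\R^{n^*+k}$ be the orthogonal complement of all the vertices, so that $\dim U=k$. Let $y_t$ be the orthogonal projection to $U$ of the unit vector whose column is $x_t$. For $t<t'$ the two unit vectors are orthogonal, and their projections to $U^\perp$ have product $x_t^{T}Q^{-1}x_{t'}$. Therefore $y_t\cdot y_{t'}=-\varphi(x_t)\psi(x_{t'})/p$. Setting $z_t=y_t/\psi(x_t)$, we get
\[
z_t\cdot z_{t'}=-\rho_t/p\qquad\text{for all }t<t'.
\]
Consider the vectors $d_t=z_t-z_{t+1}$ for odd $t\leq s-2$. They are mutually orthogonal, because $d_t\cdot z_{t'}$ does not depend on $t'$ when $t'\geq t+2$. They are nonzero, because $d_t\cdot z_s=(\rho_{t+1}-\rho_t)/p$. There are at least $s/2-1$ of them.

The Gram matrix of $\Gamma^*$ is block diagonal, so the vectors $y_t$ arising from different components are orthogonal. Summing over the components gives $\sum(s/2-1)\leq k$, as required.
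\end{proof}

\subsection{Most coordinates are triples}
Since adjacent vertices have product $-1$, we may \emph{assign} each edge $uu'$ of $\Gamma^*$ to a column $x$ with $x(u)x(u')<0$. Fix such an assignment. The \emph{pieces} of $x$ are the components of the graph formed by its support and the edges assigned to it. Each piece is an interval. Define
\begin{align*}
c(x)&=\sum_vx(v)^2-\#\{\text{edges assigned to }x\}\\
&=\#\{\text{pieces of }x\}+\sum_{x(v)\neq0}\bigl(x(v)^2-1\bigr).
\end{align*}
Thus $c(x)\geq1$. If $c(x)\leq2$, then $x$ has exactly $c(x)$ pieces and its nonzero values are $\pm1$. There are $n^*+k$ columns and $n^*-r$ edges, so \eqref{eq:dual} gives
\begin{equation}\label{eq:count}
\sum_x\bigl(c(x)-2\bigr)=n-n^*-2k.
\end{equation}

\begin{lem}\label{lem:one}
There are $O(M(k+r))$ columns with $c(x)=1$. Consequently Theorem~\ref{thm:technical}\ref{it:excess} holds, and
\[
\sum_{c(x)\geq3}c(x)=O(K).
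\]
\end{lem}

\begin{proof}
These columns are alternating. If the columns of two coordinates $j,j'$ are both $\pm1$ at the same single vertex and zero elsewhere, then one of the vectors $e_j\pm e_{j'}$ is orthogonal to all vertices. Keep one such column at each vertex that has any. The discarded ones give linearly independent vectors orthogonal to all vertices, so there are at most $k$ of them.

A vertex now lies in at most three spans: one of length zero, and one for each edge at that vertex. Lemma~\ref{lem:alternating} gives the first claim. The other two follow from \eqref{eq:count} and the inequality $c\leq3(c-2)$ for $c\geq3$.
\end{proof}

Call a vertex \emph{interior} if it has two edges and both are assigned to the same column. Call a column \emph{exceptional} if $c(x)\neq2$ or if it has a piece with at least three vertices.

\begin{lem}\label{lem:exceptional}
The supports of the exceptional columns have total size $O(K)$.
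\end{lem}

\begin{proof}
We first bound the number of interior vertices. Let $v$ be interior, with both edges assigned to $x$. Then $x(v-1)x(v+1)>0$. The vertices $v-1$ and $v+1$ are orthogonal, so we can choose another column $y_v$ with
\[
y_v(v-1)\,y_v(v+1)<0.
\]
Neither edge at $v$ is assigned to $y_v$. So one piece of $y_v$ ends at $v-1$ and another begins at $v+1$. In particular $c(y_v)\geq2$, and $v$ is determined by the first of these pieces. By Lemma~\ref{lem:one}, there are $O(K)$ interior vertices with $c(y_v)\geq3$.

If $c(y_v)=2$, then $y_v$ has no other pieces. It vanishes at $v$, it is alternating, and it determines $v$. A vertex $u$ in its span is either one of $v-1,v,v+1$, or is incident to an edge assigned to $y_v$. Each $u$ therefore lies in at most five such spans. By Lemma~\ref{lem:alternating}, there are $O(K)$ of these interior vertices as well.

A piece with at least three vertices contains an interior vertex whose edges lie in that piece. Together with Lemma~\ref{lem:one}, this shows that the exceptional columns have $O(K)$ pieces in total. All vertices of a piece, except at most two, are interior vertices of this kind, and the lemma follows.
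\end{proof}

Write $\delta_u$ for the indicator function of a vertex $u$. A non-exceptional column has two pieces. On each piece it equals either $\pm\delta_u$, or $\pm(\delta_u-\delta_{u+1})$ for an edge assigned to it. We call these pieces \emph{points} and \emph{segments}, respectively.

Let $v$ be a vertex of degree two that lies in no exceptional column. Exactly $w(v)$ columns contain $v$. Write each of them as $x=x'+x''$, where $x'$ is its restriction to the piece containing $v$. Two of the pieces $x'$ are the segments at $v$, and the rest are points. Hence
\[
\sum_xx(v)\,x'=w(v)\delta_v-\delta_{v-1}-\delta_{v+1}.
\]
The right-hand side is the function $u\mapsto u\cdot v$, which also equals $\sum_xx(v)\,x$. Subtracting, we obtain the key relation
\begin{equation}\label{eq:key}
\sum_{x(v)\neq0}x(v)\,x''=0.
\end{equation}

A non-exceptional column consisting of one point and one segment is a triple in the sense of Section~\ref{sec:topology}, with the segment as its edge and the point as its apex. From now on, \emph{triple} refers only to these. Distinct triples have distinct edges. Call a vertex \emph{regular} if it has degree two and every column containing it is a triple.

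\begin{lem}\label{lem:triples}
There are at least $n^*-O(K)$ triples, and all but $O(K)$ vertices are regular.
\end{lem}

\begin{proof}
The functions $\delta_u-\delta_{u+1}$, one for each edge, are linearly independent, and each has sum zero. The segments in \eqref{eq:key} belong to distinct edges. Independence shows that some $x''$ in \eqref{eq:key} is a point, and summing the values shows that at least two are.

Let $N_2,N_3,N_4$ count the non-exceptional columns whose supports have size $2,3,4$. Count the pairs $(v,x)$ in which $x$ is non-exceptional and contains $v$, and the piece of $x$ not containing $v$ is a point. There are exactly $2N_2+2N_3$ such pairs. By Lemma~\ref{lem:exceptional}, relation \eqref{eq:key} holds for all but $O(K)$ vertices, so
\[
N_2+N_3\geq n^*-O(K).
\]
Since $N_2+N_3+N_4\leq n^*+k$, we get $N_4=O(K)$.

Only $O(K)$ edges are assigned to exceptional columns, so counting edges gives
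\[
N_3+2N_4\geq n^*-r-O(K).
\]
Thus $N_3\geq n^*-O(K)$, and then $N_2=O(K)$. It follows that the columns that are not triples have supports of total size $O(K)$. At most $2r$ vertices have degree less than two.
\end{proof}

\subsection{Matching the crossings}
The next lemma shows that Riemenschneider's rule holds locally at every regular vertex.

\begin{lem}\label{lem:regular}
Let $v$ be regular, and let $s,s'$ be the apexes of the two triples whose edges contain $v$. Then $s$ and $s'$ lie in the same component. The edges of the triples with apex $v$ are exactly the edges of the interval $I$ between $s$ and $s'$. If $u\in I$, then exactly two crossings involve $\{u,v\}$, and they have opposite signs. If $u\notin I$, then none do.
\end{lem}

\begin{proof}
Relation \eqref{eq:key} expresses $\pm\delta_s\pm\delta_{s'}$ as a signed sum of the segments of the triples with apex $v$. Summing over each component shows that $s$ and $s'$ lie in the same component and that the two signs are opposite. The unique expansion of $\delta_s-\delta_{s'}$ in segments uses exactly the edges of $I$.

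The crossings involving $\{u,v\}$ correspond to the terms of \eqref{eq:key} that are nonzero at $u$, and their signs are the values of those terms at $u$. There are two such terms if $u\in I$, and none otherwise. Their values sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Part \ref{it:excess} was proved in Lemma~\ref{lem:one}. For part \ref{it:system}, match the two crossings involving $\{u,v\}$ whenever they exist and at least one of $u,v$ is regular. By Lemma~\ref{lem:regular}, this is well defined and matched crossings have opposite signs.

Let $G$ be the graph whose nodes are the triples and whose edges are the matched pairs. Moving along the interval $I$ in Lemma~\ref{lem:regular} shows that
\begin{equation}\label{eq:connected}
\text{all triples containing a given regular vertex lie in one component of $G$.}
\end{equation}
Call a component of $G$ \emph{flat} if all its triples have the same apex. Let $J$ be the union of the components that are not flat.

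Suppose that every node in some component of $G_v$ has apex $v$. Then all crossings of these triples involve $v$, so they form an entire component of $G$. That component is flat, contrary to the definition of $J$. Hence $J$ is a cancellation system.

It remains to count the triples in flat components. Let such a triple have apex $v$ and edge $\{u-1,u\}$, and suppose that $u$ is regular. By \eqref{eq:connected}, every triple containing $u$ lies in the same flat component, and so has apex $v\neq u$. Thus only the two triples whose edges contain $u$ can contain it, which means that $w(u)=2$. Moreover, the triple with edge $\{u,u+1\}$ is again in a flat component, so we can repeat the argument with $u+1$.

By Lemma~\ref{lem:runs}, and because the last vertex of a component is not regular, we reach a vertex that is not regular among $u,\dots,u+M-1$. Distinct triples have distinct edges, so each such vertex is reached from at most $M$ triples. By Lemma~\ref{lem:triples}, the flat components contain $O(MK)$ triples in total, and $|J|\geq n^*-O(MK)$.
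\end{proof}

\section{The smallest filling is hard to compute}\label{sec:hard}

We use the following consequence of \cite[Theorem 2.7 and Lemma 2.4]{AMP}, numbered as in the arXiv version.

\begin{prop}[Aceto--McCoy--Park]\label{prop:rigid}
Let $P$ be a disjoint union of chains in which every weight is five, and let $P^*$ be its dual. For every embedding of $P^*$ in $\Z^{|P|+|P^*|}$, the orthogonal complement is isomorphic to the lattice of $P$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
An instance of \textsc{3-Partition} consists of integers $s_1,\dots,s_{3t}$ with sum $tB$ and $B/4<s_i<B/2$. It asks whether they can be divided into $t$ groups, each with sum $B$; each group then has three members. This problem is NP-complete even when the input is written in unary \cite{GJ}. After rescaling we may assume that all $s_i\geq3$.

Let $A_\ell$ be the chain of $\ell$ vertices of weight five. Let $\Gamma$ be the chain formed from $t$ copies of $A_{B-1}$ and the chains $A^*_{s_1-1},\dots,A^*_{s_{3t}-1}$, with one vertex of weight ten inserted between consecutive blocks. The corresponding lens space $L=L(p,q)$ can be computed in polynomial time. The sum of $w(v)-3$ is $2\ell$ over $A_\ell$ and $-2\ell-2$ over $A_\ell^*$. Over $\Gamma$ it is therefore $26t-7>0$, and $n\leq n^*$ by \eqref{eq:dual}. Since $\lambda\leq\beta$, it suffices to prove two implications.

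\emph{If a partition exists, then $\beta(L)\leq6t-1$.} Remove from $X(p,q)$ the plumbings on the $4t$ blocks. This leaves a negative-definite manifold with $b_2=4t-1$. For each group $\{s,s',s''\}$, the chain $A_{B-1}$ consists of $A_{s-1}$, $A_{s'-1}$ and $A_{s''-1}$, separated by two vertices. Removing these three plumbings from the plumbing on $A_{B-1}$ leaves a negative-definite manifold with $b_2=2$. Dual chains bound oppositely oriented lens spaces, so these $t+1$ manifolds glue together to give a filling of $L$. All gluings are along rational homology spheres. Hence the filling is negative-definite with $b_2=6t-1$.

\emph{If $\lambda(L)\leq6t-1$, then a partition exists.} Let $P$ be the disjoint union of $t$ copies of $A_{B-1}$, and let $P'$ be the disjoint union of the chains $A_{s_i-1}$. Then $|P|-|P'|=2t$. By the point rule, $\Gamma^*$ consists of the components of $P^*$ and $P'$, joined by $4t-1$ runs of seven vertices of weight two. The weight of each vertex adjacent to one of these runs is raised by one. All weights of $\Gamma^*$ are at most six.

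Embed $\Gamma^*$ in $\Z^{n^*+6t-1}$. Up to an automorphism, a given run embeds as $e_0-e_1,\dots,e_6-e_7$. Every other vertex has at least seven equal coordinates among these eight, and they must vanish because its norm is at most six. So the two neighbours of the run use only $e_0$ and $e_7$ respectively, with coefficient $\pm1$, and no other vertex uses any of the eight coordinates.

Deleting all the runs and their coordinates therefore gives an embedding of $P^*\sqcup P'$ in a standard lattice of rank
\[
|P^*|+|P'|+(6t-1)-(4t-1)=|P^*|+|P|.
\]
By Proposition~\ref{prop:rigid}, the lattice of $P'$ embeds in the lattice of $P$.

In the lattice of $A_\ell$, the vector with coefficients $c_1,\dots,c_\ell$ has norm
\[
3\sum_ic_i^2+c_1^2+\sum_i(c_i-c_{i+1})^2+c_\ell^2,
\]
which is at least $3\sum_ic_i^2+2$ if the vector is nonzero. So the only vectors of norm five in the lattice of $P$ are the vertices and their negatives. The components of $P'$ must then map to disjoint, pairwise non-adjacent subchains of $P$. The numbers $s_i$ assigned in this way to one copy of $A_{B-1}$ have sum at most $B$. Since the total is $tB$, each of these sums equals $B$.
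\end{proof}

\section{Embedding lens spaces in 4-manifolds}\label{sec:embeddings}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
A separating copy of $L$ cuts a closed negative-definite manifold into negative-definite fillings of $L$ and $-L$, and their second Betti numbers add. Conversely, two such fillings can be glued. Hence $\varepsilon(L)=\beta(L)+\beta(-L)$, which gives the lower bound.

Applying Theorem~\ref{thm:technical}\ref{it:excess} to both $L$ and $-L$ gives
\[
|n-n^*|=O\bigl(M(\lambda(L)+\lambda(-L)+r)\bigr).
\]
The upper bound follows by substituting this into Theorem~\ref{thm:main} for $L$ and for $-L$.
\end{proof}

The last proof is independent of the rest of the article. It adapts the argument that relates torus surgeries to stabilization through round handles; compare \cite{BS,Lar}.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
For a primitive vector $\mu=(q,2p)\in H_1(T^2)=\Z^2$, let $Y_\mu=V\cup_{T^2}V'$, where the solid tori $V$ and $V'$ have meridians $(1,0)$ and $\mu$. The core $c$ of $V$ generates $\pi_1(Y_\mu)$. Let $\xi$ be the real line bundle on $Y_\mu$ that is nontrivial along $c$. For $p>1$, the associated double cover is $\pm L(p,q)$. Every lens space arises in this way up to orientation, since $q$ can be made odd by adding $p$.

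Let $E_\mu$ be the unit circle bundle of $\xi\oplus\R$, a closed non-orientable 4-manifold. It has two disjoint sections $(0,\pm1)$, each with normal bundle $\xi$. Fix a knot $\gamma\subset V$ homotopic to $c^2$, place it in the first section, and fix a framing of it. These choices do not depend on $\mu$. Let $F_\mu$ be the result of surgery on $\gamma$. The boundary of a thin tubular neighbourhood of the second section is a separating copy of the double cover of $Y_\mu$ in $F_\mu$. It therefore suffices to show that, for $Z=\CP\#\CP\#\CPb$, the manifolds $F_\mu\#Z$ have only finitely many diffeomorphism types. Their connected sum is then the required manifold.

Let $\kappa\subset T^2$ be an essential simple closed curve whose second coordinate is even. Let $\mu'$ be the image of $\mu$ under a Dehn twist along $\kappa$. Then $Y_{\mu'}$ is obtained from $Y_\mu$ by integral surgery on a copy of $\kappa$ in $V'$. The bundle $\xi$ is trivial along $\kappa$, so it extends over the trace of this surgery.

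Consider the interval bundle of the extension, which is a 5-manifold. It is obtained from the disc bundle of $\xi\oplus\R$ over $Y_\mu$ by attaching a 2-handle along $\kappa$, placed in one of the two sections. Turning the trace upside down, it is also obtained from the disc bundle over $Y_{\mu'}$ by attaching a 2-handle along the dual knot $\kappa'$. Neither handle affects the part lying over $V$. Taking boundaries and performing the surgery on $\gamma$, we find that surgery on $F_\mu$ along $\kappa$ is diffeomorphic to surgery on $F_{\mu'}$ along $\kappa'$.

The line bundle is trivial along both $\kappa$ and $\kappa'$, so each is homotopic in its 3-manifold to a power of $c^2$. The circle bundle is trivial over $\gamma$, so the two sections over $\gamma$ are homotopic. Hence $\kappa$ and $\kappa'$ are null-homotopic in $F_\mu$ and $F_{\mu'}$ respectively. Surgery on a null-homotopic circle is connected sum with an $S^2$-bundle over $S^2$, and the sum of either bundle with $\CP$ is $Z$; see \cite[Section 5.2]{GS}. We conclude that
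\[
F_\mu\#Z\cong F_{\mu'}\#Z.
\]

Finally, put $(a,b)=(p,p-q)$. These are coprime integers of opposite parity. The twists along $(1,0)$ and $(1,2)$, and their inverses, act by $b\mapsto b\pm2a$ and $a\mapsto a\pm2b$ respectively. If $a$ and $b$ are both nonzero, one of these moves decreases $|a|+|b|$. So we reach $(a,b)=(0,\pm1)$ or $(\pm1,0)$. Every $F_\mu\#Z$ is therefore diffeomorphic to $F_{(1,0)}\#Z$ or to $F_{(1,2)}\#Z$.
\end{proof}

\end{document}
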